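\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbf C}\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}
\newcommand{\bH}{\mathbf H}\newcommand{\Sb}{\overline S}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\LL}{\widehat{\mathcal L}}\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\tJ}{\widetilde J}\newcommand{\tG}{\widetilde G}
\newcommand{\tK}{\widetilde K}\newcommand{\tNF}{\widetilde{\mathrm{NF}}}
\newcommand{\DR}{\mathrm{DR}}\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Gr}{\operatorname{Gr}}\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\head}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\medskip}
\newcommand{\num}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }
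\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large N\'eron Models with Constructible Component Groups}

\bigskip
\begin{quote}\small
{\bf Abstract.}
Over a partial compactification of any dimension, we construct a N\'eron
model of a family of intermediate Jacobians whose component groups form a
constructible sheaf. In the normal crossing case this is the sheaf of local
Hodge classes. The model of Brosnan, Pearlstein and Saito is an open subgroup,
and we determine its component sheaf in terms of the local solvability of
linear differential equations. Every linear system occurs in this way. Hence
their component sheaf need not be locally constant on the strata of any
stratification, even for variations of geometric origin.
\end{quote}

\head{Introduction}

\noindent
Consider a polarizable variation of $\Z$-Hodge structure
$\bH=((\cL,F),L_\Z)$ of weight $w<0$, with $L_\Z$ torsion-free, on a complex
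manifold $S$, and a partial compactification $j:S\to\Sb$. The complex space
$\Sb$ may be singular. We take it locally irreducible, as is implicit in
[2], (2.1.3). Brosnan, Pearlstein and Saito [2] extended the family of
intermediate Jacobians $J_S(\bH)$ to a topological group $J_{\Sb}(\bH)$ over
$\Sb$ in which admissible normal functions become continuous sections. It is
an extension
$$0\to J_{\Sb}(\bH)^0\to J_{\Sb}(\bH)\to G\to0,$$
where $G\subset R^1j_*L_\Z$ is the sheaf of classes of local admissible normal
functions. Their theorem gives no further information on $G$. In [2],
Remark~2.5(i), they leave open both the determination of $G$ and its local
constancy along strata. We first show that there is always a N\'eron model
with the latter property. A subsheaf is called {\it saturated} if the quotient
is torsion-free.

\num{Theorem 1.} {\it There is a canonical topological group $\tJ_{\Sb}(\bH)$
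over $\Sb$ which extends $J_S(\bH)$ and contains $J_{\Sb}(\bH)$ as an open
subgroup, so that it graphs all admissible normal functions. It fits into an
exact sequence
$$0\to J_{\Sb}(\bH)^0\to\tJ_{\Sb}(\bH)\to\tG\to0$$
with the following properties.

{\rm(a)} $\tG$ is a saturated constructible subsheaf of $R^1j_*L_\Z$. Over
each stratum of a suitable Whitney stratification, $\tG$ is a local system,
$\tJ_{\Sb}(\bH)$ is a complex Lie group over the stratum, and admissible normal
functions give holomorphic sections.

{\rm(b)} Assume $\Sb$ is smooth and $\Sb\setminus S$ is a divisor with normal
crossings. Then $\tG$ consists of the local sections of $R^1j_*L_\Z$ which are
Hodge classes at every point, and it is locally constant on the natural strata
of the divisor.}

\medskip
Here a Hodge class is one whose rational image lies in $W_0\cap F^0$. For the
original model we use a constructible subsheaf $\cW\subset R^1j_*L_\Z$,
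defined by a condition on the monodromy in (1.2), and the complex
$$K=[\,\LL/F^0\xrightarrow{\ \nabla\ }\Omega_X^1(\log D)\otimes\LL/F^{-1}\,]$$
in degrees $0,1$ on a resolution $\pi:X\to\Sb$. Here $D=X\setminus S$, and
$\LL$ is the Deligne extension.

\num{Theorem 2.} {\it We have $G=\Ker(\cW\to R^1\pi_*K)$, and $G$ is saturated
in $R^1j_*L_\Z$. It is constructible in each of the following cases.

{\rm(a)} $F^{-1}\cL=\cL$. In this case the two models coincide.

{\rm(b)} Each connected component of $S$ has a point $s$ such that, for every
nonzero $v\in\Gr_F^{-1}\cL(s)$, the map $T_sS\to\Gr_F^{-2}\cL(s)$ induced by
$\nabla v$ has rank at least $2$.

{\rm(c)} $\dim S\le1$, or $\dim S=2$ and $w=-1$.}

\medskip
So a class belongs to $G$ when a certain linear system of differential
equations is locally solvable. This description cannot be simplified in
general, because the system can be arbitrary. Let $U\subset\C^n$, $n\ge2$, be
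open, with coordinates $t=y_1,y_2,\dots,y_n$, and put $Y=U\cap\{t=0\}$. Let $P$
be a matrix of holomorphic linear differential operators of finite order on
$U$, and $g$ a holomorphic matrix with $r$ columns. Define a subsheaf of the
constant sheaf $\Z[i]^r$ on $Y$ by
$$\Sigma(P,g)_y=\{a\in\Z[i]^r\mid Pf=ga\text{ has a holomorphic solution near }y\}.$$

\num{Theorem 3.} {\it For any $P,g$ and any $w<0$ there is a variation $\bH$
of weight $w$ such that $G$ is supported on $Y$ and is isomorphic to
$\Sigma(P,g)$. Here $\Sb$ is smooth of dimension $n$ if $w\le-2$ and $n+1$ if
$w=-1$, the boundary is a divisor with normal crossings whose smallest stratum
is $Y$, and the local monodromies are unipotent.

Assume moreover that $w=-1$ or $-2$, that $U=\C^n$, and that $P,g$ have
polynomial coefficients and involve neither $t$ nor $\partial_t$. Then $\bH$
can be chosen geometric: $\Sb$ is quasi-projective, and $\bH_\Q$ is a direct
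factor of a Tate twist of the cohomology of an abelian scheme over $S$.}

\num{Corollary.} {\it {\rm(i)} For every pair $(\dim S,w)$ not covered by
Theorem~{\rm2(c)}, there is an example in which $G$ is not constructible. There
are geometric examples for $w=-1$, $\dim S\ge4$ and for $w=-2$, $\dim S\ge3$.

{\rm(ii)} Let $\mathcal G$ be any saturated subsheaf of the constant sheaf
$\Z^r$ on a bounded domain $Z\subset\C^d$. For every $w<0$ there is an example
in which $Z$ is a submanifold of $Y$ and
$G|_Z\cong\mathcal G\oplus\mathcal G$.

{\rm(iii)} For every $\Phi\in\Z[m_1,\dots,m_d]$ there are a geometric example
of weight $-1$ and a point $s$ such that $G_s=0$ if and only if $\Phi$ has a
zero in $\mathbf N^d$.}

\medskip
Over curves, N\'eron models for general variations are due to Saito [16] and to
Green, Griffiths and Kerr [8]. After [2], Schnell [18] constructed, for $w=-1$
and $\Sb$ smooth, a Hausdorff analytic model for the normal functions with
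torsion singularities. Kato, Nakayama and Usui [12] constructed a logarithmic
model adapted to one given normal function. The closest work on $G$ is Saito's
paper [17], which treats $w=-1$ on a polydisk with unipotent monodromy. He shows
that $G_0\otimes\Q$ is the whole space of local Hodge classes for nilpotent
orbits and when $F^{-1}\cL$ is flat, and he gives examples where it is smaller.
Pearlstein also found such examples, see [14], \S5. These results concern a
single stalk.

Our model is obtained by the gluing method of [2], applied to sections which
are required to be horizontal only at the boundary. For normal crossings, this
requirement is the pointwise Griffiths transversality of Kato and Usui [13]. The
use of complexes such as $K$ comes from the theory of infinitesimal invariants
[7]. The examples use the half twists of van Geemen [6], and the equation behind
part (iii) of the Corollary is that of Denef and Lipshitz [5].

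Section 1 introduces sections which are horizontal at infinity and computes
their classes. Theorems 1 and 2 are proved in Section 2, and Theorem 3 and the
Corollary in Section 3.

\head{1.\ Logarithmic Sections and Their Classes}

\num{1.1.~Deligne extensions and the identity component.}
Let $\pi:X\to\Sb$ be a resolution, projective locally on $\Sb$, which is an
isomorphism over $S$ and such that $D=X\setminus S$ has normal crossings. Write
$j':S\to X$ for the inclusion. The local monodromies are quasi-unipotent. A
{\it chart} will mean a covering $t_i\mapsto t_i^m$ of a coordinate polydisk of
$X$, ramified along $D$, on which they become unipotent.

Let $\LL$ be the Deligne extension whose residues have eigenvalues in $[0,1)$.
It is filtered by the subbundles $F^p=\LL\cap j'_*F^p\cL$, and these are the
invariants of the corresponding bundles on charts. For unipotent monodromy,
$(\LL,F)$ commutes with pull-back. By [4],
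$$\DR:=\Omega_X^\bullet(\log D)\otimes\LL\cong\mathbf Rj'_*L_\C.$$

On a chart, let $N_i$ be the residue of $\nabla$ along $D_i=\{t_i=0\}$, and put
$D_I=\bigcap_{i\in I}D_i$. At each $x\in D_I$ the fiber $\LL(x)$ is a limit
mixed Hodge structure, and the $N_i$, $i\in I$, are morphisms of type $(-1,-1)$,
see [3]. By strictness, the map
$$(N_i)_{i\in I}:\ \LL/F^0|_{D_I}\to\textstyle\bigoplus_{i\in I}\LL/F^{-1}|_{D_I}
\leqno(1.1.1)$$
has kernel $(\bigcap_{i\in I}\Ker N_i)/F^0$ at each point. It has constant rank.
Indeed, its rank and the rank of $(N_i)$ on $F^0$ are lower semicontinuous, and
by strictness their sum is the rank of $(N_i)$ on $\LL$, which is constant.

We use the following from [2], (2.1). The stalks $H_s=(j_*L_\Z)_s$ carry mixed
Hodge structures of negative weights, which form variations on the strata of a
Whitney stratification. For $x\in\pi^{-1}(s)$, the map $H_s\to H_x$ is an
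injective morphism of mixed Hodge structures, and it induces an injection on
$J(H_s)=H_{s,\C}/(F^0+H_{s,\Z})$. The identity component is
$J_{\Sb}(\bH)^0=\coprod_sJ(H_s)$. It has the quotient topology from the subspace
$\coprod_xJ(H_{\pi(x)})$ of $J_X(\bH)^0$. The topology of the latter comes in
the same way from the charts, where it is induced by the Zucker extension, that
is, by the quotient of the bundle $\LL/F^0$ by the invariant integral sections.
This makes $J_{\Sb}(\bH)^0$ a topological group over $\Sb$, and a complex Lie
group over each stratum.

\num{1.2.~Logarithmic sections.}
Let $U\subset\Sb$ be open. A holomorphic section $\nu$ of $J_S(\bH)$ on
$U\cap S$ amounts to an extension of local systems
$$0\to L_\Z\to L'_\Z\to\Z\to0$$
together with a section $v$ of $\cL'/F^0\cL$ lifting $1$, where
$\cL'=\cO\otimes L'_\Z$. Locally, $\nu$ is the difference of $v$ and an integral
lift of $1$. Let $\gamma(\nu)\in H^1(U\cap S,L_\Z)$ be the extension class, and
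put
$$\delta(\nu)=\nabla v\in\Omega^1\otimes\cL/F^{-1}.$$
Normal functions are the sections with $\delta(\nu)=0$.

Consider arcs $c:\Delta\to U$ such that $c^{-1}(S)=\Delta^*$ and $c^*L_\Z$ has
unipotent monodromy. Let $N$ be the logarithm of this monodromy and $M$ its
weight filtration, centered at $w$. Define $\cW\subset R^1j_*L_\Z$ by the
following condition on a class $\gamma$:
$$\text{for all such $c$, the class $c^*\gamma\in\operatorname{Coker}N$ lies in
the image of $M_{-2}$.}\leqno(1.2.1)$$
Here the coefficients are rational. The condition says that $1$ has a lift $e$
with $N'e\in M_{-2}$, where $N'$ is the logarithm of the monodromy of $c^*L'$.
Equivalently, $N'$ has a relative monodromy filtration, in which $e$ has
weight~$0$.

The subsheaf $\cW$ is saturated. It is also constructible. Indeed, arcs lift to
$X$, and on a coordinate polydisk of $X$ the condition (1.2.1) depends only on
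the orders of contact of $c$ with the $D_i$. So the analogous sheaf $\cW_X$ is
locally constant on the strata of $D$, and $\cW$ is the kernel of
$R^1j_*L_\Z\to\pi_*(R^1j'_*L_\Z/\cW_X)$.

We call $\nu$ {\it logarithmic} if $\gamma(\nu)$ is a section of $\cW$ and $v$
extends to a section of $\LL'/F^0\LL$ on $\pi^{-1}(U)$. This does not depend on
$X$. Indeed, sections of Deligne extensions are characterized by logarithmic
growth and so pull back to a higher resolution, and the converse follows from
Hartogs' theorem. By the description of admissibility in [11], recalled in [2],
(1.3), applied on charts, {\it the admissible normal functions are exactly the
logarithmic sections with $\delta(\nu)=0$.}

\num{1.3.~Horizontality at infinity.}
A {\it test map} is a holomorphic map $\phi:\Delta^2\to\Sb$, with coordinates
$(t,y)$ on the source, such that $\phi^{-1}(S)=\{t\ne0\}$, the disk $\{t=0\}$ is
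mapped to a point, and $\phi^*L_\Z$ has unipotent monodromy. It lifts to $X$
outside a discrete set. So for a logarithmic section $\nu$ we can write
$$\phi^*\delta(\nu)=a\,dt/t+b\,dy,$$
where $a,b$ are sections of the bundle $\LL/F^{-1}$ attached to $\phi^*\bH$. We
say that $\nu$ is {\it horizontal at infinity} if $a$ and $b$ vanish on
$\{t=0\}$ for every test map. These sections form a sheaf of groups $\tNF$ on
$\Sb$. It is independent of $X$ and contains the admissible normal functions.

Let $\cI$ be the $\cO_X$-submodule of $K^1=\Omega_X^1(\log D)\otimes\LL/F^{-1}$
defined by the same vanishing condition, using lifts of test maps to $X$. Thus a
logarithmic section $\nu$ belongs to $\tNF$ if and only if $\delta(\nu)$ is a
section of $\cI$.

\num{1.4.~Lemma.} {\it A section of $K^1$ belongs to $\cI$ if and only if, on
charts, it has no poles and restricts to zero on every submanifold which is
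contracted to a point of $\Sb$. The sheaf $\cI$ is coherent, and it contains
$df\otimes u$ for $f\in\pi^{-1}\cO_{\Sb}$ and $u\in\LL/F^{-1}$.}

\pf A test map into $X$ lifts locally to a chart after replacing $t$ by a power.
The absence of poles then gives $a|_{t=0}=0$, and the second condition gives
$b|_{t=0}=0$. Conversely, arcs transversal to $D_i$, viewed as test maps
independent of $y$, show that the residues of a section of $\cI$ vanish. Let
$c(y)$ parametrize a contracted curve in a chart. Near a general point the curve
lies in one stratum of the divisor, so $\phi(t,y)=c(y)+te$ gives a test map for
a general vector $e$. This yields the second condition.

Stratify the chart by manifolds $T$, Zariski open in their analytic closures
$\overline T$, on which the map to $\Sb$ has constant rank. The fibers of $T$
are contracted submanifolds, and any contracted submanifold lies near its
general points in such a fiber. So the second condition says that the section
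has zero image in
$(\Omega^1_{\overline T/\Sb}/\text{torsion})\otimes\LL/F^{-1}$ for every $T$.
This defines a coherent subsheaf on the chart. Since the chart is a finite
covering, $\cI$ is coherent. The last assertion follows from the first.

\medskip
Put $\tK=[\LL/F^0\to K^1/\cI]$. By Lemma 1.4 its terms are coherent and its
differential is $\pi^{-1}\cO_{\Sb}$-linear. Grauert's theorem and the exact
sequence
$$\pi_*\tK^0\to\pi_*\tK^1\to R^1\pi_*\tK\to R^1\pi_*\tK^0\to R^1\pi_*\tK^1$$
show that {\it $R^1\pi_*\tK$ is a coherent $\cO_{\Sb}$-module.} The quotient
maps $\DR\to K\to\tK$ induce
$$o:R^1j_*L_\Z\to R^1\pi_*K,\qquad\tilde o:R^1j_*L_\Z\to R^1\pi_*\tK.$$
Let $\tG$ be the image of $\gamma:\tNF\to R^1j_*L_\Z$.

\num{1.5.~Proposition.} {\it We have $G=\cW\cap\Ker o$ and
$\tG=\cW\cap\Ker\tilde o$. Both are saturated in $R^1j_*L_\Z$.}

\pf Let $L'_\Z$ be an extension on $U\cap S$ with class $\gamma$, and let
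$\LL'_c\subset\LL'$ be the inverse image of the constants $\C\subset\cO_X$.
Replacing $\LL$ by $\LL'_c$ in degree $0$ gives an exact sequence
$0\to\DR\to\DR'\to\C\to0$ on $\pi^{-1}(U)$. Restricting to $S$, we see that its
connecting map sends $1$ to $\gamma$. Its push-out along $\DR\to K$ is
$$0\to K\to[\,\LL'_c/F^0\LL\to K^1\,]\to\C\to0.$$
Hence $\gamma$ has zero image in $H^1(\pi^{-1}(U),K)$ if and only if $1$ lifts
to a section $v$ of $\LL'/F^0\LL$ with $\nabla v=0$ in $K^1$. The same argument
for $\tK$ gives the condition $\nabla v\in\cI$. Shrinking $U$, we obtain the two
formulas. Saturation follows because $\cW$ is saturated and the targets of
$o,\tilde o$ are sheaves of $\C$-vector spaces.

\head{2.\ N\'eron Models and Constructibility}

\noindent
Fix a Whitney stratification of $\Sb$ as in (1.1) such that, locally on each
stratum, $\pi$ has a holomorphic section with values in one stratum of $(X,D)$.
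It is obtained by stratifying the proper map $\pi$. Any Whitney refinement has
the same properties.

\num{2.1.~Proposition.} {\it Let $\nu\in\tNF(U)$ have zero class at every point
of $U$. Then $\nu$ extends canonically to a continuous section $s\mapsto\nu_s$
of $J_{\Sb}(\bH)^0$ over $U$, holomorphic on the strata. The extension is
additive in $\nu$, and it agrees with that of {\rm[2]} if $\nu$ is an admissible
normal function.}

\pf After shrinking $U$, the local system $L'_\Z$ splits. Then $\nu$ is
represented by a section $v$ of $\LL/F^0$ on $\pi^{-1}(U)$ with
$\nabla v\in\cI$, unique up to an integral flat section. Take a chart centered
at $x\in X$. Since $\nabla v$ has no poles there, the value of $v$ at the center
lies in the kernel of (1.1.1). It is invariant under the covering group, so it
is an element
$$v_x\in H_{x,\C}/F^0.$$
These elements define a continuous section of $J_X(\bH)^0$, holomorphic on the
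strata of $(X,D)$. They are compatible with passage to a higher resolution.

We claim that for $s\in U\setminus S$ the $v_x$, $x\in Z:=\pi^{-1}(s)$, all come
from one element of $H_{s,\C}/F^0$. After further blowing up, we may assume that
$Z$ is a union of smooth projective components $Z_k$ of $D$. Let $Z_k^\circ$ be
the complement in $Z_k$ of the other components of $D$. The $H_x$ form an
admissible variation of mixed Hodge structure $\bH_k$ on $Z_k^\circ$, see [11],
[15]. On charts, it is a direct factor of the variation $\Ker N_k$.

As $Z_k$ is contracted, Lemma 1.4 shows that $x\mapsto v_x$ satisfies Griffiths
transversality on $Z_k^\circ$. Adjoining $(v_x,1)$ to $F^p$ for $p\le0$
therefore defines a variation of mixed Hodge structure on the local system
$\bH_k\oplus\Z$, with $\Z$ in weight $0$. This variation is admissible. Its
relative monodromy filtrations are the direct sums of those of the two summands.
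Its Hodge filtration extends because, on charts, $v$ is a holomorphic section of
the subbundle $(\Ker N_k)/F^0$ over all of $Z_k$.

By the theorem of the fixed part ([20], [15]), the global flat sections of an
admissible variation on a smooth quasi-projective variety form a constant
subvariation. Put $H_k=H^0(Z_k^\circ,\bH_k)=H^0(Z_k,j'_*L_\Z)$. The projection
$H_k\oplus\Z\to\Z$ is a surjective morphism of mixed Hodge structures, so there
is a flat section $(u_k,1)$ lying in $F^0$. Thus $v_x$ is the class of
$u_k\in H_{k,\C}$ for $x\in Z_k^\circ$, and by continuity for all $x\in Z_k$.

Since $H_s=H^0(Z,j'_*L_\Z)$, there is an exact sequence of mixed Hodge structures
$$0\to H_s\to\textstyle\bigoplus_kH_k\to\bigoplus_{k<l}\bigoplus_xH_x,$$
where $x$ runs over one point in each connected component of $Z_k\cap Z_l$. It
remains exact modulo $F^0$. Modulo $F^0$, the element $(u_k)$ maps to zero in the
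last term. This proves the claim, and defines $\nu_s\in J(H_s)$.

By the definition of the topology, $x\mapsto\nu_{\pi(x)}$ is continuous. As
$\pi$ is proper and surjective, $s\mapsto\nu_s$ is continuous. Along a local
holomorphic section $x(s)$ of $\pi$ over a stratum, $H_{s,\C}/F^0$ is a
holomorphic subbundle of $H_{x(s),\C}/F^0$, so $\nu_s$ is holomorphic there.
Additivity is clear. For an admissible normal function, the section of the Zucker
extension used here is the one in the proof of [2], Theorem~2.2.

\num{2.2.~Lemma.} {\it Let $\mathcal F$ be a constructible sheaf of abelian
groups on a complex space, and $\mathcal C$ a coherent sheaf. The kernel of any
additive morphism $\mathcal F\to\mathcal C$ is constructible.}

\pf The sections of $\mathcal C$ with support of dimension $\le d$ form a
coherent subsheaf, see [19]. Let $A_d$ be the union of the $d$-dimensional
components of its support. Let $Z$ be an irreducible closed analytic subset. It
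has a smooth dense Zariski open subset $Z^\circ$ on which $\mathcal F$ is locally
constant, and such that each local branch of each $A_d$ at a point
$z\in Z^\circ$ contains the germ $(Z,z)$. To get the last property, take the
inverse image of $Z$ in the normalization of $A_d$, and remove from $Z$ the
images of its components of dimension $<\dim Z$.

Suppose that a nonzero germ in $\mathcal C_z$, $z\in Z^\circ$, has support of
dimension $d$. This support contains a local branch of $A_d$, and hence contains
$(Z,z)$. Thus, for a local section of $\mathcal F|_{Z^\circ}$, the set of points
where its image has nonzero germ is both open and closed. So the kernel is locally
constant on $Z^\circ$. We conclude by induction on $\dim Z$.

\num{2.3.~Construction of the model.}
For $s\in\Sb$ put
$$\tJ_{\Sb}(\bH)_s=\bigl(\tNF_s\oplus J(H_s)\bigr)\big/
\{(\nu,-\nu_s)\mid\gamma_s(\nu)=0\},$$
where $\gamma_s(\nu)$ is the germ of $\gamma(\nu)$ at $s$. This is an extension
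of $\tG_s$ by $J(H_s)$. Each $\nu\in\tNF(U)$ gives an injection
$a\mapsto[\nu,a]$ of $J_{\Sb}(\bH)^0|_U$ into $\tJ_{\Sb}(\bH)$. The images for
$\nu$ and $\nu'$ meet exactly over the open set where
$\gamma_s(\nu)=\gamma_s(\nu')$. There the transition map is translation by the
section $(\nu-\nu')_s$. By Proposition 2.1 it is a homeomorphism, and it is
holomorphic over the strata.

We give $\tJ_{\Sb}(\bH)$ the topology for which these injections are open
embeddings. The formula $[\nu,a]-[\nu',a']=[\nu-\nu',a-a']$ shows that it is a
topological group over $\Sb$ and a complex Lie group over each stratum. The map
to the \'etale space of $\tG$ is continuous and open, with kernel
$J_{\Sb}(\bH)^0$. Every $\nu\in\tNF(U)$ extends to the continuous section
$[\nu,0]$, which is holomorphic on the strata. Using only admissible normal
functions gives the gluing of [2], (2.3). So $J_{\Sb}(\bH)$ is an open subgroup.

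By Proposition 1.5, $\tG$ is saturated and is the kernel of a morphism from the
constructible sheaf $\cW$ to the coherent sheaf $R^1\pi_*\tK$. It is
constructible by Lemma 2.2. Refining the stratification, we obtain Theorem 1(a).

\num{2.4.~The normal crossing case.}
We prove Theorem 1(b). Take $X=\Sb=\Delta^n$, and let $\gamma$ be the class of
an extension $L'_\Z$ on $S$. By Lemma 1.4, horizontality at infinity now just
means that $\delta(\nu)$ has no poles on a chart. A section $v$ with this
property can be averaged over the covering group. Pull-back to the chart is
injective on the rational stalks of $R^1j_*L_\Z$ and respects their mixed Hodge
structures. So we may assume that the monodromies are unipotent.

For $x\in D_I$, let $A_I(x)$ be the set of lifts $v\in(\LL'/F^0\LL)(x)$ of $1$
with $N'_iv\in F^{-1}\LL(x)$ for all $i\in I$. We show that the following are
equivalent.

\smallskip
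(1) $\gamma$ is a section of $\tG$.

(2) $\gamma$ is a section of $\cW$, and all the $A_I(x)$ are nonempty.

(3) $\gamma$ is a Hodge class at every point.

\smallskip
Clearly (1) implies (2). Assume (2). Since (1.1.1) has constant rank, $A_I$ is
a holomorphic affine subbundle over $D_I$. Near a given point we choose sections
$v_I$ of $A_I$ with $v_I|_{D_J}=v_J$ for $J\supset I$, by descending induction on
$I$. This is possible because the $v_J$ already chosen glue to a section of
$A_I$ over a reduced normal crossing divisor in $D_I$, and such a section
extends locally. Then $v_\emptyset$ defines an element of $\tNF$ with class
$\gamma$. So (1) holds.

Let $I=\{i\mid x\in D_i\}$. The mixed Hodge structure on $(R^1j_*L_\Q)_x$ is
that of the first cohomology of the Koszul complex
$\LL(x)\to\bigoplus_{i\in I}\LL(x)(-1)\to\cdots$ of the $N_i$, see [15] and
[17], (1.1). The class $\gamma_x$ is represented by $(N'_ie)_{i\in I}$ for any
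lift $e$ of $1$. So $\gamma_x\in F^0$ if and only if $A_I(x)\ne\emptyset$.
Similarly, $\gamma_x\in W_0$ if and only if $e$ can be chosen with all
$N'_ie\in M_{-2}$. Here $M$ is the common monodromy filtration of the operators
$\sum_{i\in I}m_iN_i$ with $m_i>0$, see [3]. The last condition implies (1.2.1)
for arcs centered at $x$. Hence (3) implies (2).

Conversely, under (2) an element of $A_I(x)$ makes $(\LL'(x),(N'_i)_{i\in I})$ an
infinitesimal mixed Hodge module in the sense of [11]. By [11], \S4, each $N'_i$
then lowers the relative monodromy filtration of $\sum_{i\in I}N'_i$ by $2$. A
lift $e$ of weight $0$ shows that $\gamma_x\in W_0$. This proves (3).

Finally, suppose $\gamma_x\in\tG_x$ at one point $x$ of the smallest stratum of
$\Delta^n$. Then $\gamma$ is a section of $\cW$ on $\Delta^n$. The obstruction to
the nonemptiness of $A_I$ is a holomorphic section of the cokernel bundle of
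(1.1.1). It vanishes near $x$, and therefore on all of $D_I$. So (2) holds on
$\Delta^n$, which gives the local constancy.

\num{2.5.~Proof of Theorem 2.}
The first assertion is Proposition 1.5. In case (a) we have $K^1=0$, so
$G=\tG$. In case (c) with $\dim S\le1$, the sheaf $G$ has discrete support. If
$\dim S=2$, then outside a discrete subset of $\Sb$ the map $\pi$ is a
homeomorphism and $D$ is smooth. For $w=-1$ we have
$M_{-2}\subset\operatorname{Im}N$, so there $\cW$ is the torsion subsheaf of
$R^1j_*L_\Z$. Thus $G=\cW$ outside a discrete set, and $G$ is constructible.

For case (b), write $\Sol=\mathbf R\mathcal Hom_{\cD_X}(-,\cO_X)$. We use two
theorems of Kashiwara. The functor $\Sol$ sends holonomic modules to
constructible complexes [9]. If a coherent $\cD_X$-module $\cN$ is holonomic
outside a closed analytic set $Z$, then its algebraic localization
$\mathcal H^0_{[X|Z]}\cN$ is holonomic ([10], Theorem~3.1).

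Since $\DR$ and $K$ are complexes of differential operators between vector
bundles, we have $\DR=\Sol(\mathcal P_\bullet)$ and $K=\Sol(\mathcal Q_\bullet)$,
where $\mathcal P_k=\cD_X\otimes(\DR^k)^*$ and
$\mathcal Q_k=\cD_X\otimes(K^k)^*$. The map $\DR\to K$ comes from a map
$\mathcal Q_\bullet\to\mathcal P_\bullet$. Locally, with
$D=\{t_1\cdots t_l=0\}$, the graded complex of $\mathcal P_\bullet$ is a sum of
Koszul complexes on the regular sequence
$t_1\xi_1,\dots,t_l\xi_l,\xi_{l+1},\dots,\xi_n$. So $\mathcal P_\bullet$
resolves a holonomic module $\cM$.

Put $\cN=H_0(\mathcal Q_\bullet)$. Near a point $s$ as in (b), split $\cL/F^0$ as
$\Gr_F^{-1}\oplus\cL/F^{-1}$. Filter $\mathcal Q_0$ by giving degree $1$ to the
generators dual to the first summand and degree $0$ to the others. The
corresponding symbol of $\nabla$ at a covector $\xi$ is
$$(v',v'')\mapsto\theta(v')+\xi\otimes v'',$$
where $\theta:\Gr_F^{-1}\to\Omega^1\otimes\Gr_F^{-2}$ is induced by $\nabla$. At
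$s$ it is injective for all $\xi\ne0$, since its vanishing forces $\theta(v')$ to
have rank $\le1$. Hence the image $Z\subset X$ of the projectivized
characteristic variety of $\cN$ is a nowhere dense analytic set. Outside $Z$ the
module $\cN$ is holonomic.

Let $\cN'$ be the image of $\cN\to\cM\oplus\mathcal H^0_{[X|Z]}\cN$. It is
holonomic, and $\mathcal Q_\bullet\to\cM$ factors through it. The kernel of
$\cN\to\cN'$ is $\cO_X$-torsion, so it has no nonzero local morphism to $\cO_X$.
The cone of $\mathcal Q_\bullet\to\cN'$ has this kernel as cohomology in degree
$-1$, and its other cohomology is in degree $-2$. Its solution complex therefore
lies in degrees $\ge2$. Thus $R^1\pi_*\Sol(\cN')\to R^1\pi_*K$ is injective, and
$$G=\Ker\bigl(\cW\to R^1\pi_*\Sol(\cN')\bigr).$$
This is the kernel of a morphism of constructible sheaves.

\head{3.\ Realization of Differential Equations}

\noindent
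In this section $U,Y,P,g$ are as in Theorem 3. For $a\in\C^r$ and $h\in\cO^p$,
$p\ge r$, put
$$\Theta_a(h)=dh+(a,0)\,dt/t.$$

\num{3.1.~Lemma.} {\it There is a holomorphic $q\times p$ matrix $B$ on $U$,
divisible by $t$, with the following properties for $a\in\C^r$ and for germs at
any $y\in Y$.

{\rm(i)} If $Pf=ga$ is solvable, then $B\Theta_a(h)=0$ for some $h$ whose first
$r$ components vanish.

{\rm(ii)} If $B\Theta_a(h)$ is closed for some $h$, then $Pf=ga$ is solvable.

{\rm(iii)} If $P,g$ involve neither $t$ nor $\partial_t$, it suffices in
{\rm(ii)} that $d(B\Theta_a(h))\equiv0\bmod t^4$.

\noindent If $P,g$ have polynomial coefficients, then $B$ is polynomial.}

\pf Write $P=\sum_{|I|\le m}P_I\partial^I$. Introduce unknown vectors $f_I$ for
$|I|\le m$, and an unknown vector $b$ of length $r$, subject to
$$df_I=\textstyle\sum_jf_{I+1_j}dy_j\ \ (|I|<m),\qquad db=0,\qquad
\bigl(\sum_IP_If_I-gb\bigr)dy_1=0.\leqno(3.1.1)$$
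These equations say that $b$ is constant, $f_I=\partial^If_0$, and $Pf_0=gb$. Add
an unknown vector $h'$ of length $r$ and the equation
$$t\,(dh'+a\,dt/t)=b\,dt.\leqno(3.1.2)$$
It forces $b=a$ on $Y$, and it holds for $h'=0$, $b=a$.

A scalar component $\varphi$ of the $f_I$ or of $b$ enters these equations only
through the forms $d\varphi$ and $\varphi\,dy_j$. We replace each such $\varphi$
by new unknowns $\xi,\eta_j,\zeta_{jl}$, for $1\le j\le l\le n$. We substitute
$d\xi$ for $d\varphi$ and $\beta_j:=d\eta_j-y_jd\xi$ for $\varphi\,dy_j$, and we
add the equations
$$d\zeta_{jl}=y_j\,d\eta_l+y_l\,d\eta_j-y_jy_l\,d\xi.\leqno(3.1.3)$$
A solution of the old system gives one of the new system by $\xi=\varphi$,
$\eta_j=y_j\varphi$, $\zeta_{jl}=y_jy_l\varphi$. Conversely, differentiating
(3.1.3) gives $dy_j\wedge\beta_l+dy_l\wedge\beta_j=0$. The cases $j=l$ and
$j\ne l$ show in turn that $\beta_j=\varphi\,dy_j$ for a single function
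$\varphi$. Differentiating again gives $(d\varphi-d\xi)\wedge dy_j=0$ for all
$j$. Since $n\ge2$, we get $d\varphi=d\xi$, and so recover a solution of the old
system.

Let $h$ be the vector of all the new unknowns, beginning with $h'$. The new
system has the form $\alpha:=A\Theta_a(h)=0$. Here $A$ is a holomorphic matrix,
independent of $a$, whose first $r$ columns are divisible by $t$. In particular
$\alpha$ is holomorphic. Let $B$ consist of the three blocks of rows $tA$,
$ty_1A$, $ty_2A$. Then (i) holds. For $j=1,2$ we have
$$d(ty_j\alpha)-y_j\,d(t\alpha)=t\,dy_j\wedge\alpha.$$
If $B\Theta_a(h)$ is closed, this gives $dy_1\wedge\alpha=dy_2\wedge\alpha=0$.
Hence $\alpha=0$, and (ii) follows.

In case (iii) the same steps give successively $\alpha\equiv0\bmod t^3$,
$\beta_j\equiv\varphi\,dy_j\bmod t^2$, and $d\varphi\equiv d\xi\bmod t$. So
(3.1.1) and (3.1.2) hold modulo $t$. Then $f_0|_{t=0}$, viewed as a function
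independent of $t$, solves $Pf=ga$.

\num{3.2.~Variations attached to a matrix.}
Let $w=-2-k$ with $k\ge0$. Let $B$ be any holomorphic $q\times p$ matrix divisible
by $t$, with $p\ge r$ and $q\ge1$. We construct a variation $\bH_B$ of weight $w$
on $S=\Sb\setminus Y$, where $\Sb$ is a neighborhood of $Y$ in $U$.

Let $\mathbf T=(\operatorname{Sym}^kH_1(\C^*/t^\Z,\Q))(1)$. It has weight $w$. Its
Deligne extension has a frame $e_0,\dots,e_k$ such that
$$F^0=0,\qquad F^{-1-l}=\langle e_0,\dots,e_l\rangle,\qquad
\nabla e_l=e_{l+1}\,dt/t\quad(e_{k+1}=0).$$
The monodromy is a single Jordan block. We choose a lattice $\mathbf T_\Z$
generated by the monodromy orbit of one vector, so that
$H^1(\Delta^*,\mathbf T_\Z)=\Z$. A generator is represented by a nonzero constant
multiple of $e_0\,dt/t$.

Give $\C^{p-r}\oplus\C^q$ the standard Hermitian form which is positive on the
first summand and negative on the second. Choose a translate $\Lambda$ of
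$\Z[i]^{p-r+q}$ under the unitary group such that $\Lambda\cap\C^{p-r}=0$. This
is possible because each nonzero lattice vector excludes only a proper real
analytic subset of that connected group. Put
$$L_\Z=(\mathbf T_\Z\otimes\Z[i]^r)\oplus\Lambda,\qquad
V=L_\Z\otimes_{\Z[i]}\C=\mathbf T_\C^r\oplus\C^{p-r}\oplus\C^q.$$
Place $\C^{p-r}$ in Hodge degree $-1$ and $\C^q$ in Hodge degree $-2$. On
$\mathbf T_\C$ take the Hermitian form given by the polarization, with the sign
making it positive on $e_0$. Then $V$ is a polarized complex variation of Hodge
structure, and its form takes values in $\Q(i)$ on $L_\Z$. Its bundle $F^{-1}$ is
$(\cO e_0)^r\oplus\cO^{p-r}=\cO^p$.

Regard $B:\cO^p\to\cO^q$ as an endomorphism of the Deligne extension of $V$ which
kills the other frame vectors, and replace $F$ by $(1+B)F$. This replaces
$F^{-1}$ by the graph of $B$ and leaves the other steps unchanged. Transversality
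still holds, since derivatives of sections of the graph lie in $F^{-2}$.

For the unperturbed Hodge metric, the norm of $B$ is bounded by $|t|$ times a
power of $|\log|t||$, locally uniformly along $Y$. So it tends to $0$ at $Y$. The
period domain is homogeneous and open in the flag variety, so there is a uniform
bound on this norm below which $(1+B)F$ is again polarized. After shrinking
$\Sb$, we thus have a polarized complex variation. Give its part of degree $l$
the type $(l,w-l)$, and give $\overline V$ the conjugate decomposition. Then
$L_\C=V\oplus\overline V$ becomes a polarizable variation of $\Z$-Hodge structure
$\bH_B$. Its polarization identifies $\overline V$ with the dual of $V$, and
$F^{-1}\overline V$ with the annihilator of $F^{-k}V$.

\num{3.3.~Proposition.} {\it For $\bH_B$ and $y\in Y$ we have
$G_y\subset\Z[i]^r$. If $a\in G_y$, then $B\Theta_a(h)$ is closed for some germ
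$h$ at $y$. Conversely, if $a\in\Z[i]^r$ and this holds for an $h$ whose first
$r$ components vanish, then $a\in G_y$.}

\pf We have $\cW_y=(R^1j_*L_\Z)_y=\Z[i]^r\oplus\Lambda$, since all limit weights
are $\le-2$. By Proposition 1.5, the class of a closed logarithmic form $\omega$
belongs to $G_y$ if and only if
$$\omega+\nabla u\in\Omega^1(\log Y)\otimes F^{-1}\LL
\quad\text{for some }u\in\LL_y.\leqno(3.3.1)$$
This condition splits into its $V$-component and its $\overline V$-component. The
class $(a,\lambda)$ has $V$-component $(c\,ae_0+c'\lambda)\,dt/t$, with nonzero
constants $c,c'$. Since $B$ vanishes on $Y$, the residue of the $\C^q$-component of
(3.3.1) gives $\lambda\in\C^{p-r}$. Hence $\lambda=0$, and we may disregard $c$.

The $\overline V$-component of $(a,0)$ is a multiple of $\bar ae_0\,dt/t$. It
already has values in $F^{-1}\overline V$. Indeed, $F^{-k}V$ is contained in
$(F^{-k}\mathbf T)^r\oplus\cO^{p-r}\oplus\cO^q$, and $e_0$ is orthogonal to
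$F^{-k}\mathbf T$ because $-1-k>w$. So only the $V$-component matters.

Let $h$ and $h''$ be the components of $u$ in $\cO^p$ and $\cO^q$. The
corresponding components of $\omega+\nabla u$ are $\Theta_a(h)$ and $dh''$. Thus
(3.3.1) implies $B\Theta_a(h)=dh''$. Conversely, let $B\Theta_a(h)$ be closed,
with the first $r$ components of $h$ equal to zero. This form is holomorphic, so
it equals $dh''$ for some $h''$. Then $u=h+h''$ has no component in $\mathbf T^r$,
and it satisfies (3.3.1).

\medskip
Together with Lemma 3.1, this proves the first assertion of Theorem 3 for
$w\le-2$.

\num{3.4.~Geometric examples.}
Let $w=-2$, and let $P,g$ be as in the second assertion of Theorem 3. Take $B$
from Lemma 3.1 and add $n$ square blocks of columns:
$$B^+=(B,\ t^5\,1_q,\ t^5y_2\,1_q,\ \dots,\ t^5y_n\,1_q).$$
We claim that {\it for every holomorphic matrix $B'\equiv B^+\bmod t^6$, the
variation $\bH_{B'}$ has $G=\Sigma(P,g)$.} Write $B'=(B'_0,B'_1,\dots,B'_n)$. The
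form appearing in Proposition 3.3 is
$$B'_0\Theta_a(h)+\textstyle\sum_{j=1}^nB'_j\,dh_j,\qquad h_j\in\cO^q.
\leqno(3.4.1)$$
It is congruent to $B\Theta_a(h)$ modulo $t^5\Omega^1$. If it is closed, Lemma
3.1(iii) shows that $Pf=ga$ is solvable.

Conversely, take $h$ as in Lemma 3.1(i). The forms $d(t^5)$ and $d(t^5y_j)$,
$j\ge2$, are a basis of $t^5\Omega^1(\log Y)$. By Nakayama's lemma the map
$(h_j)\mapsto\sum_j(dB'_j)h_j$ is onto $(t^5\Omega^1(\log Y))^q$ near $Y$. Choose
the $h_j$ so that
$$\textstyle\sum_j(dB'_j)h_j=(B'_0-B)\Theta_a(h).$$
Then (3.4.1) equals $d(\sum_jB'_jh_j)$. This proves the claim.

It remains to choose $B'$ so that $\bH_{B'}$ is geometric. As $k=0$, the lattice
$L_\Z$ is constant. The matrices of the size of $B^+$ and of norm $<1$ form the
bounded symmetric domain $\mathfrak D$ of the unitary group of $V$. Give the
graph of a matrix the type $(0,-1)$, and its orthogonal complement the type
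$(-1,0)$. This defines a family of polarized abelian varieties $A$ with an action
of $\Z[i]$. Let $E_0$ be the elliptic curve with complex multiplication by
$\Z[i]$, normalized so that $H_1(E_0)\otimes_{\Z[i]}\C$ has type $(-1,0)$.
Comparing types, we see that the Hodge structure in (3.2) is
$H_1(A)\otimes_{\Z[i]}H_1(E_0)$. Rationally this is a direct factor of
$H_2(A\times E_0)$.

For a sufficiently small congruence subgroup $\Gamma$, the quotient
$\Gamma\backslash\mathfrak D$ is smooth and quasi-projective, and $A$ descends to
an abelian scheme over it. Choose an affine neighborhood $Q$ of the image $x_0$
of $0\in\mathfrak D$, and an \'etale map $z:Q\to\mathbf A^e$ with
$z^{-1}(0)=\{x_0\}$. Let $\psi$ be the Taylor polynomial of degree $5$ at $0$ of
the pull-back of $z$ to $\mathfrak D$. Then
$\psi\circ B^+:\mathbf A^n\to\mathbf A^e$ is a polynomial map sending $Y$ to $0$.
Let $\Sb$ be the component of $\mathbf A^n\times_{\mathbf A^e}Q$ containing
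$Y\times\{x_0\}$. It is \'etale over $\mathbf A^n$, and its divisor $\{t=0\}$ is
$Y$. Near $Y$, the map $\Sb\to Q$ lifts to a holomorphic map $B'$ into
$\mathfrak D$ which vanishes on $Y$. Since $B^+$ is divisible by $t$, we have
$B'\equiv B^+\bmod t^6$. This proves the second assertion for $w=-2$.

\num{3.5.~Weight $-1$.}
Let $\bH$ be one of the variations of weight $-2$ just constructed. It extends to
a variation on $\Sb$. Introduce a further coordinate $t'$. Let $\mathbf E$ be the
first homology of the elliptic curve $v^2+uv=u^3+tt'$, and remove the locus
$1+432tt'=0$. This curve is the pull-back by $tt'$ of a degeneration of type
$I_1$. Near $tt'=0$, the Deligne extension of $\mathbf E$ has a frame
$\epsilon_0,\epsilon_1$ in which $\epsilon_1$ is the vanishing cycle, $\epsilon_0$
spans $F^0$, and $\nabla\epsilon_0=\epsilon_1\otimes\kappa$. Here $\kappa$ is a
logarithmic form in the variable $tt'$.

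Consider $\bH(-1)\otimes\mathbf E$ on $\{tt'\ne0\}$. It has weight $-1$, and it is
geometric if $\bH$ is. Both local monodromies are given by the same operator $T$,
and over $\Z$ we have
$\Ker(T-1)=\operatorname{Im}(T-1)=L_\Z\otimes\epsilon_1$, omitting the Tate twist.
Hence $\cW$ vanishes at the smooth points of the boundary. At a point of
$Y=\{t=t'=0\}$, a class in $\cW$ is represented by a unique cocycle which vanishes
on the loop around $t'=0$. Its value on the other loop is an arbitrary element
$\lambda\otimes\epsilon_1$, $\lambda\in L_\Z$.

Up to a constant, this class is represented by $\lambda\otimes\epsilon_1\,dt/t$.
The quotient of the Deligne extension by $F^{-1}$ is
$(\LL/F^{-1})\otimes\epsilon_1$, where $\LL$ still refers to $\bH$. By
Proposition 1.5, the class lies in the component sheaf if and only if
$$\lambda\,dt/t+du_1+u_0\kappa\in\Omega^1(\log\{tt'=0\})\otimes F^{-1}\LL$$
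for some holomorphic $L_\C$-valued functions $u_0,u_1$. A solution of (3.3.1) for
$\lambda\,dt/t$ gives a solution of this with $u_0=0$. Conversely, contract with
the vector fields $t\partial_t-t'\partial_{t'}$ and $\partial_{y_j}$, $j\ge2$,
which kill $\kappa$, and set $t'=0$. We find that $u_1|_{t'=0}$ solves (3.3.1).
So the two variations have the same component sheaf on $Y$. This completes the
proof of Theorem~3.

\num{3.6.~Proof of the Corollary.}
(i) Consider the equation
$$(1-u)(xu\partial_u-1)f=a$$
near a point $(u,x)=(0,x_0)$. For $f=\sum_mf_m(x)u^m$ it says $(mx-1)f_m=a$ for
all $m\ge0$. Put $C=\{0\}\cup\{1/m\mid m\ge1\}$. If $x_0\notin C$, the functions
$|mx-1|$ have a common positive lower bound near $x_0$, so the series converges.
If $x_0\in C$ and $a\ne0$, there is no solution, since every neighborhood of
$x_0$ contains some $1/m$. Hence, on the $x$-axis, $G_x$ is $0$ for $x\in C$ and
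$\Z[i]$ otherwise. This is not constructible. Taking $u=t$ gives the examples
with $n=2$, and taking $(t,u,x)$ as coordinates gives the geometric examples with
$n=3$. Larger dimensions are obtained by adding variables which do not occur in
the equation.

(ii) For $a\in\Z^r$ the set $C_a=\{z\in Z\mid a\notin\mathcal G_z\}$ is closed.
Choose a countable dense subset of it. For each point $z$ of this subset choose a
real linear form of norm $1$ which vanishes on $\mathcal G_z$ but not on $a$. This
is possible because $\mathcal G_z$ is saturated. Enumerate the resulting pairs,
for all $a$, as $(z^{(m)},\ell_m)$, $m\ge0$, adding zero forms if the list is
finite. For $a\in\Z[i]^r$, the closure of $\{z^{(m)}\mid\ell_m(a)\ne0\}$ in $Z$ is
then exactly the set where $a\notin\mathcal G\otimes\Z[i]$.

On $U=\Delta_t\times\Delta_v\times Z$ consider the system in $f_0,\dots,f_d$
$$\partial_tf_j=0\ \ (j\ge1),\qquad
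\sum_{j=1}^d\Bigl(\sum_m(z_j-z_j^{(m)})t^m\Bigr)f_j
-(t\partial_t-v\partial_v)f_0=\sum_m\ell_m(a)(tv)^m.$$
A germ at $(0,0,z^0)$ is in the image of $t\partial_t-v\partial_v$ if and only if
all its coefficients of $(tv)^m$ vanish. So solvability at this point means that
there are convergent series $f_j=\sum_mf_{jm}(z)v^m$ with
$$\textstyle\sum_j(z_j-z_j^{(m)})f_{jm}(z)=\ell_m(a)\quad\text{for all }m.$$
This is impossible if $z^0$ lies in the above closure. Otherwise there is
$\varepsilon>0$ such that, whenever $\ell_m(a)\ne0$, some index $j$ satisfies
$|z_j^0-z_j^{(m)}|\ge\varepsilon$. Put $f_{jm}=\ell_m(a)/(z_j-z_j^{(m)})$ for one
such $j$, and let all other coefficients be zero. These functions are uniformly
bounded near $z^0$, so the series converge. Theorem 3 now gives
$G|_Z\cong\mathcal G\otimes\Z[i]$, where $Z$ is embedded as $\{t=v=0\}$.

(iii) Following [5], consider
$$\textstyle\prod_j(1-u_j)\cdot\Phi(u_1\partial_{u_1},\dots,u_d\partial_{u_d})f=a$$
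at the origin. For $f=\sum_mf_mu^m$ it says $\Phi(m)f_m=a$ for all
$m\in\mathbf N^d$. If $\Phi$ has a zero, then $a=0$. Otherwise $|\Phi(m)|\ge1$ for
all $m$, and there is a convergent solution for every $a$. The second assertion
of Theorem 3 applies to this equation.

\num{3.7.~Remarks.}
(i) The description in Theorem 1(b) fails for general $\Sb$. Take $\bH=\Z(1)$ and
a small neighborhood $\Sb$ of the singular point of $x^2+y^3+z^7=0$. Its link is an
integral homology sphere, and its analytic local ring is not factorial [1]. Let
$C$ be an irreducible curve germ which is not principal, and put
$S=\Sb\setminus C$. By Alexander duality the residue along $C$ identifies
$(R^1j_*L_\Z)_0$ with $\Z$, and the generator is a Hodge class at every point. A
logarithmic section with this class would be a meromorphic function with divisor
$C$. So the generator is not in $\tG_0$.

(ii) For the equation in (3.6)(iii), the matrix $B$ of Lemma 3.1 has entries in
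$\Z[y_1,\dots,y_n]$ and is computed from $\Phi$. By the negative solution of
Hilbert's tenth problem, no algorithm can decide from such a matrix whether the
variation $\bH_B$ has $G_0=0$.

(iii) Our geometric examples are confined to $w=-1,-2$, and they need one
dimension more than the analytic ones. We do not know whether $G$ is constructible
for geometric variations in the remaining cases. We also make no claim of
separatedness over $\Sb$: the open subgroup $J_{\Sb}(\bH)$ already fails to be
Hausdorff for some two-parameter families of elliptic curves, see [18].

\head{References}

{\small
\begin{enumerate}\itemsep0pt
\item[{[1]}] E.~Brieskorn, Rationale Singularit\"aten komplexer Fl\"achen,
Inv.\ Math.\ 4 (1968), 336--358.
\item[{[2]}] P.~Brosnan, G.~Pearlstein and M.~Saito, A generalization of the
N\'eron models of Green, Griffiths and Kerr (arXiv:0809.5185).
\item[{[3]}] E.~Cattani, A.~Kaplan and W.~Schmid, Degeneration of Hodge
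structures, Ann.\ of Math.\ 123 (1986), 457--535.
\item[{[4]}] P.~Deligne, Equations diff\'erentielles \`a points singuliers
r\'eguliers, Lect.\ Notes in Math.\ 163, Springer, 1970.
\item[{[5]}] J.~Denef and L.~Lipshitz, Power series solutions of algebraic
differential equations, Math.\ Ann.\ 267 (1984), 213--238.
\item[{[6]}] B.~van Geemen, Half twists of Hodge structures of CM-type,
J.\ Math.\ Soc.\ Japan 53 (2001), 813--833.
\item[{[7]}] M.~Green, Griffiths' infinitesimal invariant and the Abel-Jacobi
map, J.\ Diff.\ Geom.\ 29 (1989), 545--555.
\item[{[8]}] M.~Green, P.~Griffiths and M.~Kerr, N\'eron models and limits of
Abel-Jacobi mappings, Compos.\ Math.\ 146 (2010), 288--366.
\item[{[9]}] M.~Kashiwara, On the maximally overdetermined system of linear
differential equations, I, Publ.\ RIMS 10 (1975), 563--579.
\item[{[10]}] M.~Kashiwara, On the holonomic systems of linear differential
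equations, II, Inv.\ Math.\ 49 (1978), 121--135.
\item[{[11]}] M.~Kashiwara, A study of variation of mixed Hodge structure,
Publ.\ RIMS 22 (1986), 991--1024.
\item[{[12]}] K.~Kato, C.~Nakayama and S.~Usui, N\'eron models for admissible
normal functions, Proc.\ Japan Acad.\ Ser.~A 90 (2014), 6--10.
\item[{[13]}] K.~Kato and S.~Usui, Classifying spaces of degenerating polarized
Hodge structures, Ann.\ Math.\ Stud.\ 169, Princeton Univ.\ Press, 2009.
\item[{[14]}] M.~Kerr and G.~Pearlstein, An exponential history of functions with
logarithmic growth, in Topology of stratified spaces, MSRI Publ.\ 58, 2011
(arXiv:0903.4903).
\item[{[15]}] M.~Saito, Mixed Hodge modules, Publ.\ RIMS 26 (1990), 221--333.
\item[{[16]}] M.~Saito, Admissible normal functions, J.\ Algebraic Geom.\ 5
(1996), 235--276.
\item[{[17]}] M.~Saito, Cohomology classes of admissible normal functions
(arXiv:0904.1593).
\item[{[18]}] C.~Schnell, Complex analytic N\'eron models for arbitrary families
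of intermediate Jacobians, Inv.\ Math.\ 188 (2012), 1--81.
\item[{[19]}] Y.-T.~Siu and G.~Trautmann, Gap-sheaves and extension of coherent
analytic subsheaves, Lect.\ Notes in Math.\ 172, Springer, 1971.
\item[{[20]}] J.~Steenbrink and S.~Zucker, Variation of mixed Hodge structure, I,
Inv.\ Math.\ 80 (1985), 489--542.
\end{enumerate}}

\end{document}
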